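\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\YY}{\mathbb Y}
\newcommand{\TV}{\mathsf{d_{TV}}}
\newcommand{\iO}{\mathsf{iO}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Lap}{\mathsf{Lap}}
\newcommand{\poly}{\mathrm{poly}}

\title{When do computational lower bounds\\ transfer between noise models?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An entrywise reduction between two noise models transfers computational hardness for every signal structure at once. We prove a sharp converse, assuming indistinguishability obfuscation and injective one-way functions. Let $h$ be the least squared Hellinger error of a reduction on one coordinate. If $nh\to0$, hardness transfers for all $n$-dimensional problems. If $nh\ge n^{\Omega(1)}$ and the models can be discretized, then some $n$-dimensional problem with side information is easy under the target noise and hard under the source noise. When the obstruction is a rare event, no side information is needed. It follows that the Gaussian variance $2\log n$ in the Laplace-to-Gaussian reduction of Lou, Bresler and Pananjady is optimal, constant included, among all ways of transferring hardness for arbitrary signals. In the opposite direction, Gaussian lower bounds transfer in general only to Laplace noise of scale at least $n^{1/3-o(1)}$. We also show that Fisher information does not determine what is solvable in polynomial time, even for weak signals.
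\end{abstract}

\section{Introduction}

Many problems in high-dimensional statistics have two ingredients. The first is a structured signal $\theta\in\Theta^n$. The second is a noise model, that is, a family of distributions indexed by $\Theta$, through which each entry of the signal is observed independently. A computational lower bound is usually established for one convenient noise model, which raises the following question.
\begin{center}
\emph{When does hardness under noise $\cU$ imply hardness under noise $\cV$, whatever the signal?}\quad (Q)
\end{center}

The theory of comparison of experiments~\cite{Bla,LeCam} gives a sufficient condition. If an observation from $\cU$ can be turned into an observation from $\cV$ with small enough error, then applying this map to every entry converts any algorithm for $\cV$ into one for $\cU$. Lou, Bresler and Pananjady~\cite{LBP1,LBP2} constructed efficient maps of this kind for many continuous families. Their maps generally inflate the noise. For example, unit Laplace noise in $n$ coordinates becomes Gaussian noise of variance about $2\log n$.

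It is tempting to blame this loss on the method. Solving a problem does not require simulating the data for which some other algorithm was designed, so a lower bound on simulation error does not answer (Q). Indeed, for binary signals and unlimited computation, Gaussian variance $4$ already suffices in the example above (Proposition~\ref{prop:stat}). For low-degree algorithms and weak signals, the noise matters essentially only through its Fisher information~\cite{Kun}.

We show that for general polynomial-time algorithms the loss is real. Up to a factor $n^{o(1)}$ in the dimension, hardness transfers for all problems exactly when an entrywise reduction works.

\subsection{Related work}

\paragraph{Reductions between noise models:} Entrywise reductions from two-point sources underlie many lower bounds based on planted clique~\cite{MW,BBH}. Laplace, Erlang and uniform sources were treated in~\cite{LBP1}, and Gaussian sources in~\cite{LBP2}. All of these results give sufficient conditions for (Q).

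\paragraph{Channel universality:} In spiked matrix models, Fisher information determines the limiting mutual information and the performance of message passing~\cite{LKZ,KXZ}. Kunisky~\cite{Kun} proved a version of this principle for functions of low coordinate degree and a broad class of priors. Without computational limits, noise models are compared by the less noisy order~\cite{KM}.

\paragraph{Computational wiretap coding:} The closest earlier work is in cryptography. Ishai, Korb, Lou and Sahai~\cite{IKLS} considered two fixed finite channels, the receiver's not being a garbling of the eavesdropper's. Using ideal obfuscation, they showed that a message can be conveyed to the receiver and hidden from an efficient eavesdropper. Ishai, Jain, Lou, Sahai and Zhandry~\cite{IJLSZ} obtained this from indistinguishability obfuscation for binary inputs. In our language, these are separations between two fixed noise models. We take from~\cite{IKLS} the idea of obfuscating a statistical test, and from~\cite{IJLSZ} the idea of analyzing it through a list-decodable code. Question (Q) requires a quantitative theory. The models vary with $n$, their deficiency may be nearly as small as $1/n$, and the answer lies in the exact exponent.

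\subsection{Contributions, motivating examples, and organization}

Theorem~\ref{thm:main} identifies the Hellinger deficiency as the quantity that answers (Q), and places the threshold at $n^{-1+o(1)}$. Its separating problem has side information, which can be removed at a polynomial cost in dimension. Theorem~\ref{thm:rare} removes it at no cost when the two models differ through a rare event. Three examples illustrate these results.

\paragraph{Motivation 1} Is the variance $2\log n$ of~\cite{LBP1} necessary? The same paper needs a polynomially large scale to reach uniform noise from exponential noise, and asks whether this is inherent. Both answers are yes, even if the only goal is to transfer hardness (Corollary~\ref{cor:gauss}).

\paragraph{Motivation 2} Most lower bounds are known for Gaussian noise. They transfer with polylogarithmic loss to smooth targets such as Student's $t$~\cite{LBP2}. Do they also transfer to Laplace noise? In general the Laplace scale must be at least $n^{1/3-o(1)}$ (Corollary~\ref{cor:lap}).

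\paragraph{Motivation 3} Does channel universality extend to all efficient algorithms and all priors? It fails for every two noise models whose scores have the same variance but different laws (Corollary~\ref{cor:fisher}).

\medskip
The separating problems are built for the purpose. They rule out transfer theorems that hold for all signals, and they make no claim about any particular natural prior.

Section~\ref{sec:setup} gives definitions and Section~\ref{sec:lemmas} states two lemmas. Sections~\ref{sec:main} and~\ref{sec:cons} contain the theorems and their consequences. Section~\ref{sec:disc} discusses open questions, and all proofs are in Section~\ref{sec:proofs}.

\section{Background and preliminary observations}\label{sec:setup}

\subsection{Definitions}

The source model is $\cU=(\mathbb X,\{P_\theta\}_{\theta\in\Theta})$ and the target model is $\cV=(\YY,\{Q_\theta\}_{\theta\in\Theta})$, on standard Borel spaces. All of these objects may depend on $n$, which tends to infinity along an arbitrary sequence. A quantity is \emph{negligible} if it is $n^{-\omega(1)}$.

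Write $H^2(\mu,\nu)=1-\int\sqrt{d\mu\,d\nu}$. The Hellinger distance $H$ is a metric, it contracts under Markov kernels, and $H^2\le\TV\le\sqrt2H$. The \emph{Hellinger deficiency} is
\[
h(\cU,\cV)=\inf_K\,\sup_{\theta\in\Theta}H^2(KP_\theta,Q_\theta),
\]
where $K$ ranges over Markov kernels from $\mathbb X$ to $\YY$. Le Cam's deficiency $\delta$ is defined with $\TV$ in place of $H^2$, so $\delta^2/2\le h\le\delta$.

Call the pair $(\cU,\cV)$ \emph{discretizable} if for every $\epsilon\in(0,1)$ there are sets $\Theta_0\subseteq\Theta$ and $\YY_0$ of size $\poly(n/\epsilon)$, a measurable map $\rho:\YY\to\YY_0$, and a kernel $K_0$ from $\YY_0$ to $\YY$, such that:
\begin{itemize}
\item every $\theta\in\Theta$ has some $\theta'\in\Theta_0$ with $\TV(P_\theta,P_{\theta'})\le\epsilon$ and $\TV(Q_\theta,Q_{\theta'})\le\epsilon$;
\item $\TV(K_0\rho Q_\theta,Q_\theta)\le\epsilon$ for all $\theta\in\Theta_0$.
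\end{itemize}
Pairs with $\Theta$ and $\YY$ of polynomial size are discretizable. So are location models on $\Theta=[-1,1]$, provided both densities have polynomially bounded variation and the target noise has a polynomially bounded first absolute moment. To see this, take fine grids and truncate. Shifting a density by $t$, or averaging it over cells of length $t$, changes it in $L^1$ by at most $t$ times its variation.

\subsection{Objective}

A \emph{problem of dimension $D$} is a finitely supported law of a triple $(\theta,w,z)$. Here $\theta\in\Theta^D$ is the signal, the bit string $w$ is side information, and the bit string $z$ is the answer. The dimension and both lengths are at most $\poly(n)$. Under noise $\cU$, the statistician sees $w$ and conditionally independent observations $X_i\sim P_{\theta_i}$, and must output $z$. Under noise $\cV$ the observations are $Y_i\sim Q_{\theta_i}$. Detection and exact recovery are special cases, and the covariates of a regression problem are an example of side information. The problem is \emph{plain} if $w$ is empty.

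An \emph{efficient procedure} first passes each observation separately through an arbitrary Markov kernel into $\{0,1\}^{\poly(n)}$. It then applies a randomized Boolean circuit of polynomial size to these strings and $w$. This class contains every polynomial-time algorithm that reads polynomially many bits of each observation.

We say that \emph{hardness transfers from $\cU$ to $\cV$ in dimension $D$} if the following holds. For every problem of dimension $D$ and every efficient procedure under $\cV$, some efficient procedure under $\cU$ has the same success probability up to $o(1)$.

A problem \emph{separates $\cV$ from $\cU$} if $z$ is a uniform bit and:
\begin{itemize}
\item[(a)] the entries of $\theta$ lie in a list of polynomially many values, and a polynomial-size circuit samples $(\theta,w,z)$;
\item[(b)] under $\cV$, some efficient procedure outputs both $z$ and $\theta$, except with negligible probability;
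\item[(c)] under $\cU$, every efficient procedure has negligible advantage over guessing in finding $z$, and negligible probability of finding $\theta$.
\end{itemize}
Entries of $\theta$ are represented by their positions in the list. A separating problem excludes every kind of efficient reduction from its $\cU$ version to its $\cV$ version, including those that mix coordinates, change the signal or make adaptive calls.

\subsection{What happens without computational limits?}

The next proposition is a standard consequence of the theory of less noisy channels~\cite{KM}. It shows that a separation between Laplace and Gaussian noise on binary signals has to be computational.

\begin{proposition}\label{prop:stat}
Let $\Theta=\{0,1\}$, $P_\theta=\Lap(\theta,1)$ and $Q_\theta=\mathcal N(\theta,\sigma^2)$ with $\sigma\ge2$. Consider a problem of any dimension in which $z$ is a uniform bit. If some test finds $z$ with probability $1-o(1)$ under $\cV$, then some test does so under $\cU$.
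\end{proposition}

\section{An obfuscated test}\label{sec:lemmas}

The side information in our problems will be a program that releases $z$ to anyone who presents data resembling target observations of $\theta$. The first lemma supplies the score that the program checks. It is a multiplicative form of Le Cam's randomization criterion.

\begin{lemma}\label{lem:dual}
Let $\Theta$ and $\YY$ be finite and let $h=h(\cU,\cV)>0$. There are a prior $\pi$ on $\Theta$ and a function $f:\Theta\times\YY\to[h/4,5/h]$, both taking dyadic values with $O(\log(2|\Theta|/h))$ bits, such that for $\theta\sim\pi$, $X\sim P_\theta$ and $Y\sim Q_\theta$, the numbers
\[
a_U=\EE\max_{y\in\YY}\EE[f(\theta,y)\mid X]\qquad\text{and}\qquad a_V=\EE\big[1/f(\theta,Y)\big]
\]
satisfy $a_Ua_V\le e^{-h}$.
\end{lemma}

The program contains $\theta$ and $z$, so it must be obfuscated.

\begin{assumption}\label{ass}
The following exist, with security against polynomial-size circuits.
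\begin{itemize}
\item[(a)] An indistinguishability obfuscator. This is a randomized polynomial-time algorithm $\iO(1^\lambda,C)$ that always outputs a circuit computing the same function as $C$. Its outputs on two circuits of the same size $\poly(\lambda)$ that compute the same function are computationally indistinguishable.
\item[(b)] An injective one-way function $F$.
\end{itemize}
\end{assumption}

Jain, Lin and Sahai~\cite{JLS} constructed such an obfuscator from the subexponential hardness of well-studied problems. We write $\approx$ for indistinguishability by circuits of size $\poly(n)$ up to negligible advantage. All our security parameters are $n^{\Omega(1)}$. Since security is nonuniform, the advantage bound is uniform over all pairs of circuits and all distinguishers of a given polynomial size.

We use two standard consequences of part (b).
\begin{itemize}
\item \emph{Hard-core bits}~\cite{GL}. For independent uniform bit vectors $\alpha,\nu$ of length $n^{\Omega(1)}$,
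$(F(\alpha),\nu,\langle\nu,\alpha\rangle)\approx(F(\alpha),\nu,\langle\nu,\alpha\rangle\oplus1)$.
\item \emph{Puncturable pseudorandom functions}~\cite{BW,SW}. There is a pseudorandom function $G_\kappa$ on $[n]$ with the following property. For each $i$, one can efficiently derive from the key $\kappa$ a key $\kappa\{i\}$ that evaluates $G_\kappa$ at all points other than $i$. Given $\kappa\{i\}$, the value $G_\kappa(i)$ is indistinguishable from uniform.
\end{itemize}

Fix $\varepsilon>0$ and an integer $m\ge1$. Let $q$ be a power of two with $n^\varepsilon\le q\le n$, let $k=\lfloor q^{1/3}\rfloor$, and let $E\in\FF_q[t]$ be irreducible of degree $k$. We identify polynomials $\alpha\in\FF_q[t]$ of degree less than $k$ with bit vectors of length $k\log_2q$. Put $\alpha_i=\alpha^{k^i}\bmod E$. The Parvaresh--Vardy code~\cite{PV} is
\[
\Enc(\alpha)_j=\big(\alpha_0(j),\dots,\alpha_{m-1}(j)\big)\in\FF_q^m,\qquad j\in\FF_q.
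\]

\begin{lemma}\label{lem:lock}
Under Assumption~\ref{ass}, there is a polynomial $p_0$, independent of $\varepsilon$ and $m$, for which the following holds. Let $T$ and $O$ be circuits of size at most $s=\poly(n)$, and suppose that
\begin{equation}\label{eq:list}
\big|\{a\in\FF_q^m:T(j,a,y)=1\}\big|\le k^m/4\qquad\text{for all }j\in\FF_q\text{ and all }y.
\end{equation}
Let $p_0(s+q^m)\le S\le\poly(n)$. For each $\alpha$, let $C_\alpha$ be any circuit of size $S$ computing
\begin{equation}\label{eq:prog}
C_\alpha\big((y^j)_{j\in\FF_q},v\big)=
\begin{cases}O(\alpha,v)&\text{if }T(j,\Enc(\alpha)_j,y^j)=1\text{ for all }j,\\ \bot&\text{otherwise.}\end{cases}
\end{equation}
Let $C_\bot$ be a fixed circuit of size $S$ that always outputs $\bot$. Then $\iO(1^q,C_\alpha)\approx\iO(1^q,C_\bot)$ for uniform $\alpha$. The bound is uniform in $T$ and $O$, and the distinguisher may depend on both.
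\end{lemma}

\section{Sharp thresholds for transferring hardness}\label{sec:main}

\subsection{General noise models}

\begin{theorem}\label{thm:main}
Let $h_n=h(\cU,\cV)$.
\begin{itemize}
\item[(a)] If $nh_n\to0$, then hardness transfers from $\cU$ to $\cV$ in dimension $n$. If $h_n$ is negligible, it transfers in every polynomial dimension.
\end{itemize}
Suppose now that Assumption~\ref{ass} holds and that $(\cU,\cV)$ is discretizable.
\begin{itemize}
\item[(b)] If $nh_n\ge n^\gamma$ for a constant $\gamma>0$, then some problem of dimension $n$ separates $\cV$ from $\cU$.
\item[(c)] If $h_n\ge n^{-c}$ for a constant $c>0$, then some plain problem of dimension $\poly(n)$ separates $\cV$ from $\cU$.
\end{itemize}
\end{theorem}

Part (a) is the usual entrywise argument, and the content of the theorem is in parts (b) and (c). The problem in part (b) has a statistical-computational gap under $\cU$, because exhaustive search over the inputs of $w$ reveals $z$ and $\theta$ with high probability.

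The theorem also bears on a question from~\cite{LBP1} about deficiencies in divergences other than total variation. Total variation locates the critical dimension only between $1/\delta$ and $1/\delta^2$. The Hellinger deficiency determines its exponent.

\subsection{Noise models that differ through a rare event}

The program in Theorem~\ref{thm:main}(b) is longer than the signal, which is why part (c) loses a polynomial factor. For the following class of pairs, a program of sublinear length suffices, and it can be written into the signal itself.

\begin{theorem}\label{thm:rare}
Suppose Assumption~\ref{ass} holds, and fix constants $\gamma\in(0,1)$ and $1<R<R'$. Suppose that $\Theta$ contains two points, labeled $0$ and $1$, and that there is an event $A\subseteq\YY$ with
\[
P_1\le R\,P_0,\qquad Q_1(A)\ge R'\,Q_0(A),\qquad Q_1(A)\ge n^{\gamma-1}.
\]
Then some plain problem of dimension $n$, with signal in $\{0,1\}^n$, separates $\cV$ from $\cU$.
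\end{theorem}

The first condition says that no source observation is stronger evidence for $\theta_i=1$ than a likelihood ratio of $R$. The others say that about $n^\gamma$ target observations, or more, are slightly stronger than that. These few observations suffice for a separation, however noisy the remaining ones are.

\section{Consequences}\label{sec:cons}

All separations in this section use Assumption~\ref{ass}. In the first two subsections $\Theta=[-1,1]$, and $\gamma\in(0,1)$ is an arbitrary constant.

\subsection{Laplace and exponential sources}

\begin{corollary}\label{cor:gauss}
Let $P_\theta$ be $\Lap(\theta,1)$, or the unit-rate exponential law shifted to have mean $\theta$.
\begin{itemize}
\item[(a)] Let $Q_\theta=\mathcal N(\theta,\sigma^2)$. If $\sigma^2\ge(2+\gamma)\log n$, hardness transfers in dimension $n$. If $\sigma^2\le(2-\gamma)\log n$, a plain problem of dimension $n$ separates $\cV$ from $\cU$.
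\item[(b)] Let $Q_\theta=\mathsf{Unif}([\theta-\sigma,\theta+\sigma])$. If $\sigma/n\to\infty$, hardness transfers in dimension $n$. If $1\le\sigma\le n^{1-\gamma}$, a plain problem of dimension $n$ separates $\cV$ from $\cU$.
\end{itemize}
\end{corollary}

In particular, there is an efficiently samplable signal in $\{0,1\}^n$ that can be efficiently recovered from Gaussian noise of variance $1.99\log n$, but not from Laplace noise of variance $2$.

\subsection{A Gaussian source}

\begin{corollary}\label{cor:lap}
Let $P_\theta=\mathcal N(\theta,1)$ and $Q_\theta=\Lap(\theta,b)$. Then $h(\cU,\cV)=b^{-3+o(1)}$ as $b\to\infty$. Hence, for $b=n^\beta$, hardness transfers in dimension $n$ if $\beta>1/3$, and a problem of dimension $n$ separates $\cV$ from $\cU$ if $0<\beta<1/3$.
\end{corollary}

Simply adding Laplace noise attains the optimal exponent here. By Theorem~\ref{thm:main}(c), a polynomial loss is unavoidable for plain problems as well.

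\subsection{Failure of channel universality}

Let $\{P_\theta\}$ and $\{Q_\theta\}$ be fixed families, indexed by real $\theta$ near $0$, with densities $p_\theta$ and $q_\theta$. Suppose that these are differentiable in $L^1$ at $0$, with derivatives $s_Up_0$ and $s_Vq_0$. We view the scores $s_U$ and $s_V$ as random variables under $P_0$ and $Q_0$.

\begin{corollary}\label{cor:fisher}
Let $\Theta=\{0,\Delta\}$, where $0<\Delta\to0$ and $n\Delta^2\ge n^\gamma$ for a constant $\gamma>0$. If $\EE(s_V-t)_+>\EE(s_U-t)_+$ for some real $t$, then a problem of dimension $n$ separates $\cV$ from $\cU$. In particular, if the two families have the same finite Fisher information but their scores differ in law, then each model is separated from the other by some problem of dimension $n$.
\end{corollary}

The first condition holds whenever $s_U$ is bounded and $s_V$ is unbounded above, however small the Fisher information of $\cV$ may be.

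\section{Discussion}\label{sec:disc}

Entrywise reductions are essentially the only way to transfer hardness without using the structure of the signal. A sharper universality theorem for tensor PCA or community detection must therefore use some property of the prior that our separating problems lack. Identifying such a property is the main question left open.

Two quantitative questions also remain. We do not know whether the sharp threshold holds for plain problems outside the setting of Theorem~\ref{thm:rare}, for instance at the exponent $1/3$ of Corollary~\ref{cor:lap}. Theorem~\ref{thm:main} also leaves undecided the window in which $nh_n$ is bounded below but grows more slowly than every power of $n$.

\section{Proofs}\label{sec:proofs}

Throughout, $n$ is sufficiently large.

\subsection{Proof of Proposition~\ref{prop:stat}}

Let $I_U(u)$ and $I_V(u)$ be the mutual information between $\theta\sim\mathsf{Ber}(u)$ and one observation. Writing $p_\theta$ for the density of $P_\theta$ and using Cauchy--Schwarz,
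\[
-I_U''(u)=\int\frac{(p_1-p_0)^2}{up_1+(1-u)p_0}\ge4\,\TV(P_0,P_1)^2=4(1-e^{-1/2})^2>0.6.
\]
The corresponding integral for $\cV$ is convex in $u$, and equals $e^{1/\sigma^2}-1<0.3$ at both endpoints. Thus $I_U-I_V$ is concave. Jensen's inequality then gives $I(z;X)\ge I(z;Y)$ for every Markov chain $z\to\theta\to(X,Y)$.

Apply this to one coordinate at a time, conditionally on $w$ and the other observations. We obtain $I(z;w,X_1,\dots,X_D)\ge I(z;w,Y_1,\dots,Y_D)$. A uniform bit can be found with probability $1-o(1)$ exactly when its mutual information with the data tends to $\log2$. \qed

\subsection{Proof of Lemma~\ref{lem:dual}}

Let $\mathcal C$ be the closure of the set of arrays $r_\theta(y)=KP_\theta(\{y\})$, as $K$ ranges over all kernels. This set is compact and convex, and every $r\in\mathcal C$ satisfies $\min_\theta\sum_y\sqrt{r_\theta(y)Q_\theta(y)}\le1-h$. These sums are concave and continuous in $r$. By the minimax theorem there is a prior $\pi$ with
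\[
\sum_{\theta,y}\pi_\theta\sqrt{r_\theta(y)Q_\theta(y)}\le1-h\qquad\text{for all }r\in\mathcal C.
\]
For $x,x'\ge0$, not both zero, let $t$ be $\sqrt{x'/x}$ clipped to $[h/4,4/h]$. Then $\frac12(xt+x'/t)\le\sqrt{xx'}+\frac h8(x+x')$. Hence for each $r\in\mathcal C$ there is an $f$ with values in $[h/4,4/h]$ such that
\[
\Psi(r,f):=\frac12\sum_{\theta,y}\pi_\theta\Big(r_\theta(y)f(\theta,y)+\frac{Q_\theta(y)}{f(\theta,y)}\Big)\le1-\frac{3h}4.
\]
The function $\Psi$ is continuous, affine in $r$ and convex in $f$. A second application of the minimax theorem gives a single $f$ that works for every $r$. The best kernel maps $X$ to a maximizer of $\EE[f(\theta,y)\mid X]$, so $\max_r\Psi(r,f)=(a_U+a_V)/2$.

Round the values of $f$ up to dyadic numbers within a factor $1+h/8$, and round $\pi$ to a dyadic prior within $\ell_1$ distance $h^2/40$. Each step increases $\max_r\Psi(r,f)$ by at most $h/8$. Therefore $a_Ua_V\le(1-h/2)^2\le e^{-h}$. \qed

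\subsection{Proof of Lemma~\ref{lem:lock}}

\paragraph{List recovery.} We recall the argument of~\cite{PV,GUV}. Suppose we are given sets $L_j\subseteq\FF_q^m$, for $j\in\FF_q$, each of size at most $k^m/4$. We claim that all $\alpha$ with $\Enc(\alpha)_j\in L_j$ for every $j$ can be found in deterministic time $\poly(q^m)$.

By linear algebra, find a nonzero polynomial $W(t,Z_0,\dots,Z_{m-1})$, of degree less than $q/2$ in $t$ and less than $k$ in each $Z_i$, that vanishes at $(j,a)$ whenever $a\in L_j$. It exists because there are $qk^m/2$ coefficients and at most $qk^m/4$ constraints. If $\alpha$ is as in the claim, then $W(t,\alpha_0(t),\dots,\alpha_{m-1}(t))$ vanishes on $\FF_q$. Its degree is less than $q/2+mk^2\le q$, so it is the zero polynomial.

Divide $W$ by the largest power of $E(t)$ that divides it. This preserves the last identity. Then
\[
W(t,Z,Z^k,\dots,Z^{k^{m-1}})\bmod E
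\]
is a polynomial in $Z$ over the field $\FF_q[t]/E$, of degree less than $k^m$, with $\alpha$ as a root. It is nonzero because distinct monomials in $Z_0,\dots,Z_{m-1}$ become distinct powers of $Z$. In characteristic two its roots can be found in deterministic polynomial time~\cite{Ber}. Checking each root proves the claim.

\paragraph{An equivalent circuit.} For strings $u,\nu$ and a bit $c$, define a circuit $C'_{u,\nu,c}$ as follows. On input $((y^j)_j,v)$, it computes $L_j=\{a:T(j,a,y^j)=1\}$ for each $j$ and runs list recovery, which is possible by~\eqref{eq:list}. If some recovered $\alpha'$ has $F(\alpha')=u$ and $\langle\nu,\alpha'\rangle=c$, it outputs $O(\alpha',v)$. Otherwise it outputs $\bot$. Its size is at most $p_0(s+q^m)$ for a fixed polynomial $p_0$, and we pad it to size $S$.

Since $F$ is injective, $C'_{F(\alpha),\nu,\langle\nu,\alpha\rangle}$ computes the function~\eqref{eq:prog}, while $C'_{F(\alpha),\nu,\langle\nu,\alpha\rangle\oplus1}$ always outputs $\bot$. For uniform $\nu$, and omitting the parameter $1^q$, we get
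\[
\iO(C_\alpha)\approx\iO\big(C'_{F(\alpha),\nu,\langle\nu,\alpha\rangle}\big)\approx\iO\big(C'_{F(\alpha),\nu,\langle\nu,\alpha\rangle\oplus1}\big)\approx\iO(C_\bot).
\]
The outer steps use the security of $\iO$ for each fixed $(\alpha,\nu)$. The middle step uses the hard-core bit, since $C'_{u,\nu,c}$ is built efficiently from $(u,\nu,c)$, $T$ and $O$. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

\paragraph{Part (a).} In dimension $D$, apply to every coordinate a kernel whose squared Hellinger error is at most $h_n+2^{-n}$. Since $H^2$ is subadditive over products, for every signal the output is within total variation $\sqrt{2D(h_n+2^{-n})}$ of the target observations. Composing this kernel with an efficient procedure gives an efficient procedure.

\paragraph{Part (b), step 1: discretization.} Discretize with $\epsilon=h_n/36$. Let $h_0$ be the Hellinger deficiency from $\{P_\theta\}_{\theta\in\Theta_0}$ to $\{\rho Q_\theta\}_{\theta\in\Theta_0}$. Following any kernel for this pair by $K_0$ and using the triangle inequality gives $\sqrt{h_n}\le\sqrt{h_0}+3\sqrt\epsilon$. Thus $h_0\ge h_n/4$. Let $\pi,f,a_U,a_V$ be given by Lemma~\ref{lem:dual} for the discretized pair. From now on, target observations are passed through $\rho$.

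\paragraph{Step 2: the test.} Let $q$ be the power of two in $[n^{\gamma/2},2n^{\gamma/2})$ and let $d=\lfloor n/q\rfloor$. Form $q$ blocks of $d$ coordinates, indexed by $j\in\FF_q$. Draw the entries of $\theta$ in these blocks independently from $\pi$, and set any remaining entries to a fixed value. Write $\theta^j,X^j,Y^j$ for the restrictions to block $j$. Since $dh_0\ge n^{\gamma/2}/16$, the number $\eta=e^{-dh_0/2}$ is negligible.

Let $\tau$ be the integer power of two in $[(a_U/a_V)^{d/2},2(a_U/a_V)^{d/2})$. Say that $\vartheta\in\Theta_0^d$ \emph{accepts} $y\in\YY_0^d$ if $\prod_{i}f(\vartheta_i,y_i)\ge\tau$. Markov's inequality, applied to the reciprocal of the product, gives
\begin{equation}\label{eq:complete}
\Pr\{\theta^j\text{ does not accept }Y^j\}\le\tau a_V^d\le2\eta.
\end{equation}
Define $p(X^j)=\max_y\Pr\{\theta^j\text{ accepts }y\mid X^j\}$. The entries of $\theta^j$ are independent given $X^j$, so Markov's inequality also gives
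\begin{equation}\label{eq:sound}
\EE\,p(X^j)\le\frac1\tau\,\EE\prod_{i=1}^d\max_{y\in\YY_0}\EE[f(\theta^j_i,y)\mid X^j_i]=\frac{a_U^d}{\tau}\le\eta.
\end{equation}

\paragraph{Step 3: the problem.} Let $z$ be an independent uniform bit. Let $C_{\theta,z}$ be the circuit that, on input $(y^j)_j$, outputs $(z,\theta)$ if every $\theta^j$ accepts $y^j$, and outputs $\bot$ otherwise. Pad it to a polynomial size $S$ chosen below, and set $w=\iO(1^q,C_{\theta,z})$. This problem is efficiently samplable. Under $\cV$, running $w$ on the observations returns $(z,\theta)$ with probability at least $1-2q\eta$, by~\eqref{eq:complete}.

\paragraph{Step 4: resampling the signal.} Let $\ell=d\lceil\log_2|\YY_0|\rceil$. Choose a constant $m$ with $k^m\ge4(\ell+n)$, where $k=\lfloor q^{1/3}\rfloor$. Then $M=q^m$ is polynomial in $n$. Generate the signal and the source observations in the following order.
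\begin{enumerate}
\item Draw $X$ from its marginal law.
\item For each $j\in\FF_q$ and $a\in\FF_q^m$, independently draw $B_j(a)$ from the law of $\theta^j$ given $X^j$.
\item Draw a uniform $\alpha$, independently, and set $\theta^j=B_j(\Enc(\alpha)_j)$.
\end{enumerate}
For each fixed $\alpha$ the pair $(\theta,X)$ has the correct law. Moreover, $\alpha$ is independent of $(X,B,z)$.

Call the table $B$ \emph{good} if, for every $j$ and $y$, fewer than $\ell+n$ of the $M$ entries $B_j(a)$ accept $y$. We show that $B$ is good with high probability by a sampling argument of the kind used in~\cite{LY}. If $p(X^j)\le1/(2M)$, then for each $y$ the conditional probability that $\ell+n$ entries accept $y$ is at most $(Mp(X^j))^{\ell+n}\le2^{-\ell-n}$. There are at most $2^\ell$ choices of $y$. Together with~\eqref{eq:sound}, this gives
\[
\Pr\{B\text{ is not good}\}\le q\,(2M\eta+2^{-n}),
\]
which is negligible.

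\paragraph{Step 5: hardness.} Fix an efficient procedure under $\cU$. Condition on $X$, on the strings that the procedure derives from $X$, on $z$, and on a good table $B$. The polynomial $\alpha$ remains uniform. Define
\[
T(j,a,y)=\mathbf 1\{B_j(a)\text{ accepts }y\},
\]
and let $O(\alpha)$ output $z$ and the signal with blocks $B_j(\Enc(\alpha)_j)$. The input $v$ is not needed here. These circuits have size at most some polynomial $s$ that does not depend on $B$, and $T$ satisfies~\eqref{eq:list}. The circuit $C_{\theta,z}$ computes the function~\eqref{eq:prog}.

Take $S\ge p_0(s+q^m)$. By Lemma~\ref{lem:lock}, replacing $w$ by $\iO(1^q,C_\bot)$ changes the procedure's success probability negligibly, uniformly in the conditioning. After this replacement the procedure's input is independent of $z$. So its advantage in finding $z$ is negligible.

Now suppose that a procedure outputs $\theta$ with probability $p_*$. Given its output $\widehat\theta$, choose each $y_i$ to maximize $f(\widehat\theta_i,y_i)$ and run $w$ on $y$. Output the bit that $w$ returns, or a random bit if it returns $\bot$. If $\widehat\theta=\theta$ and any input is accepted, then this input is accepted. The program never returns a wrong bit. By~\eqref{eq:complete}, we find $z$ with advantage at least $(p_*-2q\eta)/2$. Hence $p_*$ is negligible.

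\paragraph{Part (c).} Apply part (b) with $N=\lceil n^{c+1}\rceil$ in place of $n$. A constant kernel shows that there are $\theta',\theta''\in\Theta_0$ with $\TV(\rho Q_{\theta'},\rho Q_{\theta''})\ge h_0$. Pad $w$ to a fixed length. Delete it from the side information and append it to the signal, writing each bit as $\lceil N/h_0^2\rceil$ copies of $\theta'$ or of $\theta''$. Under $\cV$, each bit is decoded with error at most $e^{-N/2}$ by Hoeffding's inequality, so the new problem is easy.

For hardness, take an efficient procedure for the new problem under $\cU$. For each appended coordinate, draw in advance the string that it would derive under $\theta'$ and the string that it would derive under $\theta''$. A circuit that holds these strings and receives $w$ can simulate the appended coordinates exactly. By averaging, the strings can be fixed without lowering the success probability. This gives an efficient procedure for the problem of part (b). \qed

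\subsection{Proof of Theorem~\ref{thm:rare}}

To shorten the program we make the signal pseudorandom, and we let the program read only a few coordinates of each block.

\paragraph{Step 1: a binary source.} Choose a constant $R_0\in(R,R')$ such that $x=2/(1+R_0)$ is dyadic. Let $\xi\sim\mathsf{Ber}(x)$ and $\zeta\sim\mathsf{Ber}(1/2)$ be independent, and let $\theta=\xi\zeta$. Then
\[
\Pr\{\theta=1\}=\frac1{1+R_0},\qquad\Pr\{\xi=1\mid\theta=1\}=1,\qquad\Pr\{\xi=1\mid\theta=0\}=\frac1{R_0}.
\]
Let $\mathcal Z$ be the noise model given by the law of $\xi$ given $\theta$. The kernel that sends $1$ to $P_1$ and $0$ to $(R_0P_0-P_1)/(R_0-1)$ maps $\mathcal Z$ exactly to $\{P_0,P_1\}$. It therefore suffices to prove hardness under $\mathcal Z$. For $Y\sim Q_\theta$, Bayes' rule gives
\begin{equation}\label{eq:bias}
\Pr\{\theta=1\mid Y\in A\}\ge\frac{R'}{R'+R_0}=:\frac12+2\beta,\qquad\text{with }\beta>0.
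\end{equation}

\paragraph{Step 2: the problem.} Let $\varepsilon>0$ be a constant chosen below, and let $q$ be the power of two in $[n^\varepsilon,2n^\varepsilon)$. We use the code with $m=1$, so that $\Enc(\alpha)_j=\alpha(j)$. Form $q$ blocks of $\lfloor n/(2q)\rfloor$ coordinates, and let $j(i)$ be the block containing $i$. Put $r=\lceil\log^2n\rceil$. Draw the following independently:
\begin{itemize}
\item a key $\kappa$ with security parameter $q$, where we read $G_\kappa(i)$ as a pair $(\xi_i,\zeta_i)$ in such a way that a uniform string has the law from step 1;
\item a function $\phi:[n]\times\FF_q\to\{0,1\}$ whose values are uniform and $r^2$-wise independent, computed by a circuit of size $\poly(\log n)$;
\item a uniform polynomial $\alpha$ and a uniform bit $z$.
\end{itemize}
For coordinates $i$ in the blocks, define
\[
\theta_i(a)=\xi_i\cdot\big(\zeta_i\oplus\phi(i,a)\big)\quad(a\in\FF_q),\qquad\theta_i=\theta_i\big(\alpha(j(i))\big).
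\]
Let $T(j,a,I)=1$ exactly when $I$ is a set of $r$ coordinates in block $j$ and $\sum_{i\in I}\theta_i(a)\ge(1/2+\beta)r$. Let $O(\alpha,v)=(z,\theta_v)$. Let $w$ be the obfuscation, with parameter $q$, of the circuit~\eqref{eq:prog}. We pad this circuit to a size that suffices for Lemma~\ref{lem:lock} and for step 4 below.

Every polylogarithmic quantity above is eventually smaller than $q$. So $w$ can be given length $q^{c_0}$, for an integer $c_0\ge1$ that depends only on the cryptographic primitives and not on $\varepsilon$. Set $\varepsilon=\gamma/(4c_0)$. Write each bit of $w$ into $N=\lceil n^{1-3\gamma/4}\rceil$ further coordinates of the signal. This uses $O(n^{1-\gamma/2})$ coordinates, which is less than $n/2$. Set the remaining coordinates to $0$. The result is an efficiently samplable plain problem of dimension $n$.

\paragraph{Step 3: the problem is easy under $\cV$.} We have $NQ_1(A)\ge n^{\gamma/4}$ and $Q_0(A)\le Q_1(A)/R'$. By a Chernoff bound, counting the observations that fall in $A$ recovers every bit of $w$, except with negligible probability.

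In each block $j$, let $I^j$ consist of the first $r$ coordinates with $Y_i\in A$. Suppose first that $G_\kappa$ is a truly random function. Then the pairs $(\theta_i,Y_i)$ in the blocks are i.i.d., and each block has $\Omega(n^{\gamma-\varepsilon})$ such coordinates in expectation. So the sets $I^j$ exist, except with negligible probability. By~\eqref{eq:bias} and Hoeffding's inequality, each of them fails its test with probability at most $e^{-2\beta^2r}$, which is negligible.

Given the signal, a polynomial-size circuit can simulate this experiment up to negligible error, using $n$-bit approximations of $Q_0(A)$ and $Q_1(A)$. The failure probability is therefore also negligible for the pseudorandom $G_\kappa$. Running $w$ on $((I^j)_j,v)$ for every $v$ now yields $z$ and the whole signal.

\paragraph{Step 4: replacing the source observations.} As in the proof of Theorem~\ref{thm:main}(c), we may give the procedure $w$ in place of the observations outside the blocks. Let $\widetilde\xi_i$ be its observation of $\theta_i$ under $\mathcal Z$. We claim that
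\begin{equation}\label{eq:swap}
(\widetilde\xi,z,w)\approx(\xi,z,w).
\end{equation}
We replace $\widetilde\xi_i$ by $\xi_i$ one coordinate at a time, using the punctured programs technique of~\cite{SW}. Consider two consecutive hybrids, which differ only in whether they show $\widetilde\xi_i$ or $\xi_i$. Modify both in the same two ways.

First, give the circuit the punctured key $\kappa\{i\}$ and the bit $\theta_i$ in place of $\kappa$. The circuit uses $G_\kappa(i)$ only to compute $\theta_i$, so its function is unchanged, and the security of $\iO$ applies. Second, replace $G_\kappa(i)$ by a uniform string. Each hybrid can be sampled efficiently from $(\kappa\{i\},G_\kappa(i))$ up to negligible error, so this change is also indistinguishable.

Now, given $(\kappa\{i\},\phi,\alpha,z)$, the pair $(\xi_i,\theta_i)$ has the law from step 1. Everything other than the bit shown in position $i$ depends on this pair only through $\theta_i$. Given $\theta_i$, the bits $\xi_i$ and $\widetilde\xi_i$ have the same law. The two modified hybrids are therefore identical. Summing the errors over at most $n$ coordinates proves~\eqref{eq:swap}.

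\paragraph{Step 5: hardness.} Fix $\kappa$, a block $j$, a set $I$ of $r$ coordinates in that block, and $r$ distinct symbols $a\in\FF_q$. The corresponding $r^2$ bits $\zeta_i\oplus\phi(i,a)$ are independent and uniform, and each is at least $\theta_i(a)$. So all $r$ symbols satisfy $T(j,a,I)=1$ with probability at most $e^{-2\beta^2r^2}$. There are at most $qn^rq^r=e^{O(r\log n)}$ such choices. Except with negligible probability, every list in~\eqref{eq:list} thus has fewer than $r\le k/4$ elements.

Condition on $(\kappa,\phi,z)$ for which this holds. Then $T$, $O$ and $\xi$ are fixed, and $\alpha$ is uniform. Lemma~\ref{lem:lock} and~\eqref{eq:swap} give
\[
(\widetilde\xi,z,w)\approx(\xi,z,w)\approx\big(\xi,z,\iO(1^q,C_\bot)\big).
\]
In the last triple, $z$ is independent of the other two entries. So $z$ cannot be found with non-negligible advantage.

Finally, given the signal, choose in each block $r$ coordinates containing as many ones as possible. This input is accepted whenever any input is, and by step 3 some input is accepted except with negligible probability. As before, a procedure that finds $\theta$ with non-negligible probability would find $z$ with non-negligible advantage. \qed

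\subsection{Proof of Corollary~\ref{cor:gauss}}

Both sources satisfy $P_1\le eP_0$.

For part (a), Theorem~1 of~\cite{LBP1} and Theorem~2 with Example~1 there show that $\delta(\cU,\cV)\le6e^{-\sigma^2/2}$ for both sources when $\sigma$ is large. Since $h\le\delta$, the first claim follows from Theorem~\ref{thm:main}(a). For the second claim, fix $u>0$ with $(1+u)^2(1-\gamma/2)<1$, and let $A=[(1+u)\sigma^2+1/2,\infty)$. On $A$ we have $dQ_1/dQ_0=\exp\{(y-1/2)/\sigma^2\}\ge e^{1+u}$. With $Z$ standard normal,
\[
Q_1(A)\ge\Pr\big\{Z\ge(1+u)\sqrt{(2-\gamma)\log n}\big\}=n^{-(1+u)^2(1-\gamma/2)-o(1)}.
\]
Theorem~\ref{thm:rare} applies with $R=e$ and $R'=e^{1+u}$.

For part (b), adding independent uniform noise on $[-\sigma,\sigma]$ gives $\delta(\cU,\cV)\le\EE|X-\theta|/(2\sigma)\le1/(2\sigma)$, which proves the first claim. The event $A=(\sigma,\sigma+1]$ has $Q_0(A)=0$ and $Q_1(A)=1/(2\sigma)$, so Theorem~\ref{thm:rare} proves the second. \qed

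\subsection{Proof of Corollary~\ref{cor:lap}}

The pair is discretizable for $b=n^\beta$. By Theorem~\ref{thm:main}, it suffices to estimate $h$.

\paragraph{Upper bound.} Add independent $\Lap(0,b)$ noise to the source observation, and let $Z$ be standard normal. At distance $y\ge0$ from $\theta$, the ratio of the resulting density to the target density is
\[
\varrho(y)=\EE\,e^{(y-|y-Z|)/b}=\EE\,e^{(Z-2(Z-y)_+)/b}.
\]
For $b\ge1$ this gives $|\varrho(y)-1|\le b^{-2}+2\psi(y)/b$, where $\psi(y)=\EE[e^Z(Z-y)_+]$ is square integrable on $[0,\infty)$. The target density is at most $1/(2b)$. So the $\chi^2$ divergence is $O(b^{-3})$, and hence so is $H^2$.

\paragraph{Lower bound.} Fix $u>0$ and an integer $r>2+2/u$. Let $\eta=b^{-u}$, $A=[0,\eta]$, and $\theta_j=2\eta(1-j)$ for $j=0,\dots,r$. These points lie in $[-1,1]$ for large $b$.

For any kernel $K$, the function $g(\theta)=KP_\theta(A)$ is the Gaussian smoothing of a function with values in $[0,1]$. Its $r$th derivative is therefore bounded by a constant depending only on $r$. The same is true on $[-1,1]$ for
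\[
g_0(\theta)=\int_0^\eta\frac{e^{(\theta-y)/b}}{2b}\,dy.
\]
We have $Q_{\theta_j}(A)=g_0(\theta_j)$ for $j\ge1$, whereas
\[
g_0(\theta_0)-Q_{\theta_0}(A)=\frac1b\int_0^\eta\sinh\Big(\frac{2\eta-y}b\Big)dy\ge\frac{\eta^2}{b^2}.
\]
The $r$th finite difference of $g-g_0$ at these points is $O_r(\eta^r)=o(\eta^2/b^2)$. Thus, for large $b$,
\[
\Big|\sum_{j=0}^r(-1)^j\binom rj\big(g(\theta_j)-Q_{\theta_j}(A)\big)\Big|\ge\frac{\eta^2}{2b^2}.
\]
So some $j$ has $|g(\theta_j)-Q_{\theta_j}(A)|\ge e_0:=2^{-r-1}\eta^2/b^2$. Both $e_0$ and $Q_{\theta_j}(A)$ are at most $\eta/(2b)$. Hence
\[
H^2(KP_{\theta_j},Q_{\theta_j})\ge\frac12\Big(\sqrt{g(\theta_j)}-\sqrt{Q_{\theta_j}(A)}\Big)^2\ge\frac{e_0^2}{8\,(Q_{\theta_j}(A)+e_0)}\ge2^{-2r-5}\,b^{-3-3u}.
\]
This holds for every $K$, and $u$ was arbitrary. \qed

\subsection{Proof of Corollary~\ref{cor:fisher}}

Let $A=\{s_V>t\}$, and let $\cV'$ be the model that records only whether $Y\in A$. Differentiability in $L^1$ gives
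\[
Q_\Delta(A)-(1+t\Delta)Q_0(A)=\Delta\,\EE(s_V-t)_++o(\Delta).
\]
It also gives, uniformly over measurable $\varphi:\mathbb X\to[0,1]$,
\[
\int\varphi\,dP_\Delta-(1+t\Delta)\int\varphi\,dP_0\le\Delta\,\EE(s_U-t)_++o(\Delta).
\]
Therefore $\delta(\cU,\cV')=\Omega(\Delta)$ and $h(\cU,\cV')=\Omega(\Delta^2)$. The pair $(\cU,\cV')$ is discretizable, so Theorem~\ref{thm:main}(b) applies. A problem that is easy under $\cV'$ is easy under $\cV$, which proves the first claim.

For the second claim, note that both scores have mean zero. The continuous function $J(t)=\EE(s_V-t)_+-\EE(s_U-t)_+$ thus has integral $\frac12(\EE s_V^2-\EE s_U^2)=0$ over the real line. It is not identically zero, because the map $t\mapsto\EE(s-t)_+$ determines the law of $s$. So $J$ takes both signs, and the first claim applies in both directions. \qed

\begin{thebibliography}{99}\small
\bibitem{Ber} E.~R. Berlekamp. Factoring polynomials over large finite fields. \emph{Math. Comp.}, 1970.
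\bibitem{Bla} D.~Blackwell. Comparison of experiments. \emph{Second Berkeley Symposium}, 1951.
\bibitem{BW} D.~Boneh and B.~Waters. Constrained pseudorandom functions and their applications. \emph{ASIACRYPT}, 2013.
\bibitem{BBH} M.~Brennan, G.~Bresler and W.~Huleihel. Universality of computational lower bounds for submatrix detection. \emph{COLT}, 2019.
\bibitem{GL} O.~Goldreich and L.~Levin. A hard-core predicate for all one-way functions. \emph{STOC}, 1989.
\bibitem{GUV} V.~Guruswami, C.~Umans and S.~Vadhan. Unbalanced expanders and randomness extractors from Parvaresh--Vardy codes. \emph{J. ACM}, 2009.
\bibitem{IJLSZ} Y.~Ishai, A.~Jain, P.~Lou, A.~Sahai and M.~Zhandry. Computational wiretap coding from indistinguishability obfuscation. \emph{CRYPTO}, 2023.
\bibitem{IKLS} Y.~Ishai, A.~Korb, P.~Lou and A.~Sahai. Beyond the Csisz\'ar--K\"orner bound: best-possible wiretap coding via obfuscation. \emph{CRYPTO}, 2022.
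\bibitem{JLS} A.~Jain, H.~Lin and A.~Sahai. Indistinguishability obfuscation from well-founded assumptions. \emph{STOC}, 2021.
\bibitem{KM} J.~K\"orner and K.~Marton. Comparison of two noisy channels. In \emph{Topics in Information Theory}, 1977.
\bibitem{KXZ} F.~Krzakala, J.~Xu and L.~Zdeborov\'a. Mutual information in rank-one matrix estimation. arXiv:1603.08447, 2016.
\bibitem{Kun} D.~Kunisky. Low coordinate degree algorithms I: Universality of computational thresholds for hypothesis testing. arXiv:2403.07862, 2024.
\bibitem{LeCam} L.~Le Cam. Sufficiency and approximate sufficiency. \emph{Ann. Math. Statist.}, 1964.
\bibitem{LKZ} T.~Lesieur, F.~Krzakala and L.~Zdeborov\'a. MMSE of probabilistic low-rank matrix estimation: universality with respect to the output channel. \emph{Allerton}, 2015.
\bibitem{LY} R.~Lipton and N.~Young. Simple strategies for large zero-sum games with applications to complexity theory. \emph{STOC}, 1994.
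\bibitem{LBP1} M.~Lou, G.~Bresler and A.~Pananjady. Computationally efficient reductions between some statistical models. arXiv:2402.07717, 2024.
\bibitem{LBP2} M.~Lou, G.~Bresler and A.~Pananjady. Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs. arXiv:2510.07250, 2025.
\bibitem{MW} Z.~Ma and Y.~Wu. Computational barriers in minimax submatrix detection. \emph{Ann. Statist.}, 2015.
\bibitem{PV} F.~Parvaresh and A.~Vardy. Correcting errors beyond the Guruswami--Sudan radius in polynomial time. \emph{FOCS}, 2005.
\bibitem{SW} A.~Sahai and B.~Waters. How to use indistinguishability obfuscation: deniable encryption, and more. \emph{STOC}, 2014.
\end{thebibliography}

\end{document}
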